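\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}

\title[Homology of recursively presented groups]{An abelianization that forces an infinitely generated Schur multiplier for recursively presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a recursively presented abelian group $A$ such that $H_2(G)\otimes\F_2$ is infinite for every recursively presented group $G$ with abelianization $A$. Thus the necessary condition of Baumslag-Dyer-Miller does not characterize the homology sequences of recursively presented groups. It does characterize them up to a free summand in degree two.
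\end{abstract}

\maketitle

Let $G$ be a \emph{recursively presented} group, that is, a group with generators $t_1,t_2,\ldots$ and a recursively enumerable set of relators. We do not require $G$ to be finitely generated. All homology groups in this paper have integer coefficients.

A sequence $A_1,A_2,\ldots$ of abelian groups is \emph{recursively presentable} if a single algorithm enumerates, for each $i$, the relations of an abelian group presentation of $A_i$ on countably many generators. Baumslag-Dyer-Miller \cite{BDM} found the following restriction on the homology of $G$.

\begin{theorem}\label{t:nec}
If $G$ is a recursively presented group, then the sequence $H_1(G),H_2(G),\ldots$ is recursively presentable.
\end{theorem}

They call an abelian group presentation \emph{untangled} if its relations are linearly independent, and they proved a converse for such presentations.

\begin{theorem}\label{t:unt}
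If $A_1,A_2,\ldots$ is recursively presentable by means of untangled presentations, then there is a recursively presented group $G$ with $H_i(G)\cong A_i$ for all $i$.
\end{theorem}

When $A_1$ and $A_2$ are finitely generated, they could also take $G$ to be finitely presented. Palmer-Wu \cite{PW} have recently extended this to groups of type $F_n$, again for untangled presentations. Whether Theorem~\ref{t:nec} has an unconditional converse was left unresolved in \cite{BDM}; see also Miller's survey \cite{Mi}.

The lack of an untangled presentation is not in itself a reason for $H_2$ to be nonzero. Let $P$ be a set of primes that is not recursively enumerable, but whose complement is. The torsion of a finite subpresentation of an untangled presentation survives in the whole group, so $\bigoplus_{p\in P}\Z/p$ has no recursively enumerable untangled presentation. Yet it is the abelianization of the free product of the same cyclic groups, which is recursively presented and has $H_2=0$.

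We show that the converse to Theorem~\ref{t:nec} is nevertheless false.

\begin{theorem}\label{t:main}
There is a recursively presented abelian group $A$ such that if $G$ is any recursively presented group with $H_1(G)\cong A$, then $H_2(G)\otimes\F_2$ is infinite.
\end{theorem}

No computability is assumed of the isomorphism $H_1(G)\cong A$. The group $A$ is an extension of $\Z[1/2]^3$ by a direct sum of cyclic $2$-groups. Like any countable abelian group, it is the abelianization of some countable group with $H_2=0$.

A connected, recursively enumerable simplicial complex $X$ has a recursively presented fundamental group, and $H_2(X)$ surjects onto $H_2(\pi_1X)$. So we have

\begin{corollary}\label{c:moore}
The sequence $A,0,0,\ldots$ is recursively presentable, but it is not the homology sequence of a recursively presented group, nor of a connected, recursively enumerable simplicial complex.
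\end{corollary}

The next theorem shows that the obstruction is confined to the first two degrees, and that it disappears after stabilizing the second. We write $\Z^{\infty}$ for the free abelian group of countably infinite rank.

\begin{theorem}\label{t:stable}
If $A_1,A_2,\ldots$ is recursively presentable, then
$$A_1,\ A_2\oplus\Z^\infty,\ A_3,\ A_4,\ \ldots$$
is the homology sequence of a recursively presented group. The summand $\Z^\infty$ can be omitted if $A_1$ has a recursively enumerable untangled presentation.
\end{theorem}

Since $A$ is not finitely generated, Theorem~\ref{t:main} does not decide the analogous question for finitely presented groups. It does show that the first step in \cite{BDM} and \cite{PW}, which realizes a given abelian group as homology concentrated in degree one, cannot be carried out in general.

\subsection{Outline of the proof.}
Suppose that $H_2(G)=0$ and that three elements of $G$ have order $N=2^k$ in $H_1(G)$. Their $N$-th powers are products of commutators. Because $N$-th powers are not multiplicative modulo the third term of the lower central series, these products determine a primitive combination of the three elements that cannot be killed in $H_1(G)$ without creating a class in $H_2(G)$. The class is detected in a finite quotient $(\Z/N)^2$.

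We build $A$ from infinitely many summands of the form $(\Z/N)^3$. We wait for a given presentation of a group $G$ to reveal the products of commutators for one summand, and then we kill the forbidden combination in $A$. There are two ways in which $G$ might escape. It might discard the three elements altogether. This is prevented by tying all summands to three fixed elements of infinite order. Or it might keep the forbidden combination alive inside a summand of larger exponent. This is prevented by lowering the exponents of those summands. A priority argument treats all presentations at once, and gives each relevant $G$ infinitely many finite quotients that detect $H_2(G)$. Any one class vanishes in almost all of them, and the theorem follows.

The link between $H_2$ and the lower central series is that of Stallings \cite{St}. The obstruction reflects the failure of Moore spaces to be functorial, a phenomenon known from Carlsson's solution of the Steenrod problem \cite{Ca}. Our way of lowering exponents adapts the diagonalization against limitwise monotonic functions of Khisamiev \cite{Kh} and Khoussainov-Nies-Shore \cite{KNS}, and the priority argument uses the usual tree of strategies \cite{So}.

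\section{Preliminaries on a family of abelian groups}\label{s:family}

In this section we describe the shape of $A$. The choices left open here will be made in Section~\ref{s:construction}.

\subsection{Blocks.}
For $j\geq1$ let $n_j=10^j$. The group $A$ has generators $y_i$, $x_{j,i}$, and $a_{j,i}$, where $j\geq 1$ and $i\in\{1,2,3\}$. Its \emph{basic relations} are
$$y_i=2^{6n_1}x_{1,i},\qquad x_{j,i}=a_{j,i}+2^{6(n_{j+1}-n_j)}x_{j+1,i},\qquad 2^{8n_j}a_{j,i}=0.$$
We refer to the indices $j$ as \emph{blocks}. Each block is either dead or surviving, and contributes further relations as follows.

If $j$ is \emph{dead}, then $a_{j,1}=a_{j,2}=a_{j,3}=0$.

If $j$ \emph{survives}, then it has an integer $k_j$ with $7n_j<k_j\leq 8n_j$, and $2^{k_j}a_{j,i}=0$ for each $i$. A surviving block may also be \emph{cut} by one nonzero vector $v\in\{0,1\}^3$, which means that $\sum_i v_ia_{j,i}=0$. We let $I_j=\{1,2,3\}$ if $j$ is not cut. Otherwise we let $I_j=\{1,2,3\}-\{i_0\}$, where $i_0$ is the least index with $v_{i_0}=1$.

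Let $T_j$ be the abelian group generated by the three elements $a_{j,i}$, subject to those relations that involve only them. If $j$ survives, then $T_j$ is a free $\Z/2^{k_j}$-module with basis $\{a_{j,i}\mid i\in I_j\}$.

\subsection{Projections.}
There is a homomorphism $p_j:A\to T_j$ that fixes $a_{j,i}$, kills $a_{l,i}$ for $l\neq j$, kills $x_{l,i}$ for $l>j$, and satisfies
$$p_j(y_i)=2^{6n_j}a_{j,i},\qquad p_j(x_{l,i})=2^{6(n_j-n_l)}a_{j,i}\quad\text{for } l\leq j.$$
Hence the $a_{j,i}$ generate a subgroup $T=\bigoplus_jT_j$ of $A$. As $A/T\cong\Z[1/2]^3$, the group $T$ is the torsion subgroup of $A$, and $A=T+2^kA$ for every $k$. For a finite set $J$ of blocks we let $T_J=\bigoplus_{j\in J}T_j$, and we let $p_J:A\to T_J$ be the retraction given by the $p_j$.

The basic relations imply that $y_i=\sum_{l<j}2^{6n_l}a_{l,i}+2^{6n_j}x_{j,i}$. Since $n_j\geq 2n_l$ for $l<j$, it follows that
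\begin{equation}\label{e:label}
2^{n_j}y_i=2^{7n_j}x_{j,i}\in 2^{7n_j}a_{j,i}+2^{7n_j+1}A.
\end{equation}

\subsection{Frames.}
Let $J$ be a finite set of surviving blocks. A \emph{frame} for $J$ is a family of elements $g_{j,i}\in A$, indexed by $j\in J$ and $i\in I_j$, such that
\begin{equation}\label{e:frame}
2^{k_j}g_{j,i}=0\qquad\text{and}\qquad 2^{7n_j}g_{j,i}-2^{n_j}y_i\in 2^{7n_j+1}A.
\end{equation}
A \emph{weak frame} is defined in the same way, with $2^{8n_j}$ in place of $2^{k_j}$. By \eqref{e:label}, the $a_{j,i}$ form a frame.

\begin{lemma}\label{l:frame}
Let $(g_{j,i})$ be a weak frame for $J$.
\begin{enumerate}
\item[(a)] We have $p_j(g_{j,i})\in a_{j,i}+2T_j$, and $p_l(g_{j,i})\in 2T_l$ if $l>j$.
\item[(b)] The elements $p_J(g_{j,i})$ generate $T_J$.
\item[(c)] If $(g_{j,i})$ is a frame, then each element of $T_J$ has a unique expression as $\sum e_{j,i}\,p_J(g_{j,i})$ with $0\leq e_{j,i}<2^{k_j}$.
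\item[(d)] Let $j\in J$, and suppose that $2^{k_l}g_{l,i}=0$ whenever $l\leq j$. Then there is a homomorphism $\pi:A\to T_j$ with $\pi(g_{j,i})=a_{j,i}$ for $i\in I_j$, and with $\pi(g_{l,i})=0$ for $l\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $p_j$ to \eqref{e:frame} gives $2^{7n_j}(p_j(g_{j,i})-a_{j,i})\in 2^{7n_j+1}T_j$. Because $T_j$ is free over $\Z/2^{k_j}$ and $k_j>7n_j$, this proves the first claim in (a). If $l>j$ survives, then $k_l>8n_j$, so an element of $T_l$ that is killed by $2^{8n_j}$ lies in $2T_l$. This proves the second.

By (a), the images of the $g_{j,i}$ in $T_J/2T_J$ are unitriangular with respect to the standard basis. This gives (b), and (c) follows by counting.

For (d), let $N=2^{k_j}$. The group $T_J/NT_J$ is the direct sum of the cyclic groups generated by the $a_{l,i}$ with $i\in I_l$. These have order $2^{k_l}$ if $l<j$ and order $N$ if $l\geq j$. So $a_{l,i}\mapsto p_J(g_{l,i})$ defines an endomorphism of $T_J/NT_J$, and by (b) it is an automorphism. Let $\pi$ be the composite of $A\to T_J/NT_J$, the inverse of this automorphism, and the projection to $T_j$.
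\end{proof}

\subsection{Small elements.}
We say that $u\in A$ is \emph{$c$-small} if $2^cu$ is an integer combination of $y_1,y_2,y_3$. By \eqref{e:label}, each element of $A$ is $c$-small for all large $c$.

\begin{lemma}\label{l:small}
Let $j$ be a surviving block and let $\pi:A\to T_j$ be any homomorphism. If $u$ and $w$ are $n_j$-small, then $\pi(u)\wedge\pi(w)=0$ in $\Lambda^2T_j$.
\end{lemma}

\begin{proof}
By \eqref{e:label} we have $2^{2n_j}u\in 2^{7n_j}A$. As $k_j>7n_j$, it follows that $\pi(u)\in 2^{5n_j}T_j$. The same holds for $w$, and $2^{10n_j}$ annihilates $\Lambda^2T_j$.
\end{proof}

\section{A cubic polynomial that detects second homology}\label{s:cubic}

In this section $N=2^k$ with $k\geq1$, and $e_1,e_2,e_3$ is the standard basis of $\Z^3$. We identify $\Lambda^3\Z^3$ with $\Z$. Given a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of elements of $\Lambda^2\Z^3$, we define a polynomial in $\xi=(\xi_1,\xi_2,\xi_3)\in\Z^3$ by
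$$F_\lambda(\xi)=\xi\wedge(\xi_1\lambda_1+\xi_2\lambda_2+\xi_3\lambda_3)+\frac N2\,\xi_1\xi_2\xi_3.$$

\subsection{Forbidden vectors.}
A nonzero $v\in\{0,1\}^3$ is \emph{forbidden} for $(\lambda,N)$ if $F_\lambda(\xi)\not\equiv0\pmod N$ for all $\xi\equiv v\pmod 2$.

\begin{lemma}\label{l:forbidden}
A forbidden vector exists, and one can be computed from $(\lambda,N)$.
\end{lemma}

\begin{proof}
Let $2^d$ be the largest power of $2$ that divides every coefficient of $F_\lambda$. The coefficient of $\xi_1\xi_2\xi_3$ is $N/2$, so $d<k$. The reduction of $2^{-d}F_\lambda$ modulo $2$ is a nonzero combination of the seven monomials $\xi_i^2$, $\xi_i\xi_{i'}$, and $\xi_1\xi_2\xi_3$. As functions on $\F_2^3$ these are linearly independent and vanish at $0$. So $2^{-d}F_\lambda(v)$ is odd for some nonzero $v\in\{0,1\}^3$, and any such $v$ is forbidden.
\end{proof}

\subsection{A nonzero map on $H_2$.}
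Recall that $H_2(C)$ is naturally isomorphic to $\Lambda^2C$ when $C$ is abelian \cite[V.6.4]{Br}.

\begin{proposition}\label{p:detect}
Let $G$ be a group, let $C\cong(\Z/N)^2$, and let $\pi:G\to C$ be a homomorphism. Let $g_1,g_2,g_3\in G$ be such that the map $\theta:\Z^3\to C$ with $\theta(e_i)=\pi(g_i)$ is onto. Let $K$ be a subset of $\ker\pi$, and suppose the following.
\begin{enumerate}
\item[(i)] Each $g_i^N$ can be written as a product $\prod_r[u_r,w_r]$ for which $\sum_r\pi(u_r)\wedge\pi(w_r)=(\Lambda^2\theta)(\lambda_i)$.
\item[(ii)] For each $f\in K$, the element $f^N$ is a product of commutators $[u,w]$ with $\pi(u)\wedge\pi(w)=0$.
\item[(iii)] For some $\xi\in\Z^3$ congruent modulo $2$ to a vector that is forbidden for $(\lambda,N)$, we have $g_1^{\xi_1}g_2^{\xi_2}g_3^{\xi_3}\in\langle K\rangle[G,G]$.
\end{enumerate}
Then $\pi_*:H_2(G)\to H_2(C)$ is nonzero.
\end{proposition}

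\begin{proof}
Suppose that $\pi_*=0$. A relation $\prod_r[u_r,w_r]=1$ in $G$ defines a map from a closed oriented surface to a $K(G,1)$, and $\pi_*$ sends the resulting class to $\pm\sum_r\pi(u_r)\wedge\pi(w_r)$. Therefore there is a well-defined homomorphism
$$\omega:[G,G]\to\Lambda^2C,\qquad \omega([u,w])=\pi(u)\wedge\pi(w).$$
It vanishes on $[G,[G,G]]$.

The elements $g$ with $g^N\in[G,G]$ form a subgroup $G_N$, and on it we define $Q(g)=\omega(g^N)$. Modulo $[G,[G,G]]$ we have $(gh)^N=g^Nh^N[h,g]^{N(N-1)/2}$. Since $N$ annihilates $\Lambda^2C$,
\begin{equation}\label{e:quad}
Q(gh)=Q(g)+Q(h)+\frac N2\,\pi(g)\wedge\pi(h).
\end{equation}
In particular $Q$ is a homomorphism on $G_N\cap\ker\pi$. It vanishes on $K$ by (ii), and on $[G,G]$ because there it equals $N\omega$. So (iii) gives $Q(g_1^{\xi_1}g_2^{\xi_2}g_3^{\xi_3})=0$. By (i) and \eqref{e:quad}, this says that $\Lambda^2\theta$ kills
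$$\mu=\sum_i\xi_i\lambda_i+\frac N2\sum_{i<i'}\xi_i\xi_{i'}\,e_i\wedge e_{i'}.$$

Also by (iii), $\theta(\xi)=0$. The vector $\xi$ has an odd coordinate, so it is part of a basis of $(\Z/N)^3$, and a comparison of orders shows that it generates the kernel of $(\Z/N)^3\to C$. Hence $\mu\in\xi\wedge(\Z/N)^3$ modulo $N$, and so $\xi\wedge\mu\equiv0\pmod N$. But $\xi\wedge\mu=F_\lambda(\xi)$, which contradicts the choice of $\xi$.
\end{proof}

\section{Construction of $A$}\label{s:construction}

We now give an algorithm that enumerates, in stages, the relations of $A$ other than the basic ones.

\subsection{Operations on blocks.}
At any moment a block is \emph{unused}, \emph{live}, or \emph{dead}. Initially all are unused. A live block $j$ has current values of $k_j$ and $I_j$. There are four operations.

To \emph{activate} an unused block $j$ is to make it live, with $k_j=8n_j$ and $I_j=\{1,2,3\}$. To \emph{trim} a live block is to lower $k_j$ and to enumerate the new relations $2^{k_j}a_{j,i}=0$. To \emph{cut} it by $v$ is to enumerate $\sum_iv_ia_{j,i}=0$ and to change $I_j$ as in Section~\ref{s:family}. To \emph{kill} a block is to enumerate $a_{j,1}=a_{j,2}=a_{j,3}=0$, after which it is dead forever.

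\subsection{Opponents.}
An \emph{opponent} is a recursively enumerable presentation of a group $G$ together with three words $\eta_1,\eta_2,\eta_3$. Fix an effective list of opponents, indexed by $0,1,2,\ldots$, in which each opponent occurs infinitely often.

We speak of frames in $G$ for a set of live blocks, and of $c$-small elements of $G$. These are defined by the conditions of Section~\ref{s:family}, imposed on the images in $G^{\ab}$, with $\eta_i$ in place of $y_i$ and with the current values of $k_j$ and $I_j$.

Each search below asks for finitely many words and integers that satisfy finitely many equations in $G$. At stage $s$ we run an exhaustive search, with the current data, for $s$ steps. Thus a search whose data have stopped changing, and which has a solution, succeeds at all large stages.

\subsection{Nodes.}
A \emph{node} is a finite string of $0$'s and $1$'s. A node of length $e$ is assigned the $e$-th opponent. The node $\beta$ is to the \emph{left} of $\alpha$, and $\alpha$ is to the \emph{right} of $\beta$, if $\beta$ begins with $\gamma0$ and $\alpha$ begins with $\gamma1$ for some $\gamma$. We write $\beta\prec\alpha$ if $\beta$ is to the left of $\alpha$ or is a proper prefix of $\alpha$. This is a linear order.

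Each node is in state $0$, $1$, or $2$, and begins in state $0$. Each live block is \emph{owned} by a node. A node $\alpha$ in state $1$ or $2$ owns a distinguished \emph{main block}, and in state $2$ it also has a counter $h_\alpha$. To \emph{reset} a node is to kill the blocks that it owns, discard its data, and return it to state $0$. At any moment only finitely many nodes are affected by a reset.

Let $\beta$ be in state $2$ with main block $j$. A live block $l>j$ is \emph{exposed} to $\beta$ if
$$h_\beta<k_l\leq h_\beta+k_j.$$

\subsection{Stages.}
At stage $s$ we visit $s+1$ nodes, beginning with the empty string. A visit to $\alpha$ has an outcome $\varepsilon\in\{0,1\}$, and the next node visited is $\alpha\varepsilon$. At the end of the stage we kill every unused block $j\leq s$.

A visit to $\alpha$ begins by resetting all nodes to the right of $\alpha$. The remainder depends on the state of $\alpha$. Let $G$ be the group of its opponent.

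\medskip
\noindent\emph{State $0$.} Let $J_\alpha$ be the set of live blocks owned by nodes $\beta\prec\alpha$. Search for
\begin{itemize}
\item a frame $(g_{l,i})$ in $G$ for $J_\alpha$,
\item an expression of each $g_{l,i}^{2^{k_l}}$ as a product of commutators, and
\item a number $c$ such that all entries of these commutators are $c$-small.
\end{itemize}
If the search succeeds, reset all nodes $\gamma\succ\alpha$. Choose $j$ larger than $s$, than $c$, and than every live or dead block. Kill the unused blocks smaller than $j$, activate $j$ as the main block of $\alpha$, and move $\alpha$ to state $1$. Whether or not the search succeeds, the outcome is $1$.

\medskip
\noindent\emph{State $1$.} Let $j$ be the main block of $\alpha$ and let $N=2^{k_j}$. Provided that $h_\beta\geq k_j$ for every $\beta$ such that $\alpha$ begins with $\beta0$, search for
\begin{itemize}
\item an initial segment $J$ of the set of live blocks, with $j\in J$,
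\item a frame $(g_{l,i})$ in $G$ for $J$ that extends the frame found in state $0$,
\item expressions $g_{j,i}^N=\prod_r[u_{i,r},w_{i,r}]$ for $i=1,2,3$, and
\item an expression of each $u_{i,r}$ and $w_{i,r}$, in $G^{\ab}/NG^{\ab}$, as an integer combination of the members of the frame.
\end{itemize}
If the search succeeds, let $\bar u_{i,r},\bar w_{i,r}\in\Z^3$ be the vectors of coefficients of $g_{j,1},g_{j,2},g_{j,3}$ in these combinations, and let
$$\lambda_i=\sum_r\bar u_{i,r}\wedge\bar w_{i,r}.$$
Cut $j$ by a vector $v$ that is forbidden for $(\lambda,N)$. Make $\alpha$ the owner of the blocks of $J$ that are larger than $j$, and then reset all nodes $\gamma\succ\alpha$. Move $\alpha$ to state $2$, with $h_\alpha=0$. Whether or not the search succeeds, the outcome is $1$.

\medskip
\noindent\emph{State $2$.} Let $i_0$ be the index that the cut removed from $I_j$. The \emph{candidates} of $\alpha$ are the finitely many elements
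\begin{equation}\label{e:cand}
g_{j,i_0}+\sum_{l\in J_\alpha\cup\{j\}}\ \sum_{i\in I_l}e_{l,i}\,g_{l,i}\in G^{\ab},\qquad 0\leq e_{l,i}<2^{k_l}.
\end{equation}
Let $h$ be the largest number in $\{0,\ldots,s\}$ for which the search shows some candidate to lie in $2^hG^{\ab}$. If $h\leq h_\alpha$, the outcome is $1$.

If $h>h_\alpha$, the outcome is $0$, and we set $h_\alpha=h$. Then, as long as some live block $l$ is exposed to some node $\beta$, we trim $l$ by setting $k_l=h_\beta$, and we reset all nodes that come after the owner of $l$ in the order $\prec$.

\subsection{First properties.}
The order of the live blocks is always compatible with the order $\prec$ of their owners, since a node that acquires blocks resets all later nodes. In particular the set $J$ in state $1$ contains $J_\alpha$. Whenever a node is reset, so are all later nodes. Each block is activated at most once and cut at most once, and no block stays unused forever.

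\begin{lemma}\label{l:trim}
A live block $l$ always satisfies $k_l>7n_l$. At the end of each stage, no block is exposed to any node.
\end{lemma}

\begin{proof}
A block $j<l$ serves as a main block for at most one node $\beta$, and only until $\beta$ is next reset. During that time $h_\beta$ does not decrease. So once $l$ has been trimmed on account of $\beta$, it is not exposed to $\beta$ again during that time. This one trimming lowers $k_l$ by at most $8n_j$. In total $k_l$ is lowered by at most $\sum_{j<l}8n_j<n_l$, which proves the first claim and shows that the trimming in state $2$ terminates.

If $l$ is activated at stage $s$, then for each $\beta$ in state $2$ with main block $j$ we have, at that moment,
\begin{equation}\label{e:fresh}
h_\beta+k_j\leq s+8n_j<7n_l.
\end{equation}
So a newly activated block is not exposed. No block is exposed to a node that has just entered state $2$ with main block $j$, because its counter is $0$ and $k_l>k_j$ for $l>j$. The only other way for a block to become exposed is in the course of a visit with outcome $0$, and such a visit ends with no block exposed.
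\end{proof}

We let $A$ be the group with the basic relations and all the enumerated relations. It is recursively presented. By Lemma~\ref{l:trim} it has the form described in Section~\ref{s:family}, where the surviving blocks are those that are never killed, with the final values of $k_j$ and $I_j$.

\section{A sequence of finite quotients}\label{s:quotients}

Call a node \emph{true} if it is the leftmost node of its length that is visited infinitely often. There is one true node of each length, and prefixes of true nodes are true.

\begin{lemma}\label{l:true}
A true node $\alpha$ is reset only finitely often.
\end{lemma}

\begin{proof}
By induction on length, there is a stage after which no proper prefix of $\alpha$ is reset or changes state, and no node to the left of $\alpha$ is visited. After that stage no node $\beta\prec\alpha$ acquires a block, and $\alpha$ is reset only when one of the finitely many blocks owned by such nodes is trimmed. Each block is trimmed finitely often.
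\end{proof}

For the rest of this section, $\alpha$ is a true node whose opponent $(G,\eta_1,\eta_2,\eta_3)$ admits an isomorphism $G^{\ab}\to A$ taking each $\eta_i$ to $y_i$. We use this isomorphism to identify $G^{\ab}$ with $A$, and we consider only the part of the construction after the last reset of $\alpha$.

Any change to the set $J_\alpha$, or to the data of one of its blocks, resets $\alpha$. So $J_\alpha$ is fixed, its blocks survive, and their data are final.

\subsection{The searches succeed.}

\begin{lemma}\label{l:search}
The node $\alpha$ reaches state $2$.
\end{lemma}

\begin{proof}
The $a_{l,i}$ form a frame for $J_\alpha$, and every element of $A$ is $c$-small for large $c$. So the search in state $0$ has a solution, and $\alpha$ reaches state $1$. Its main block $j$ survives.

Suppose that $\alpha$ remains in state $1$. If $\alpha$ begins with $\beta0$, then $\beta$ is reset finitely often and has outcome $0$ infinitely often, so $h_\beta\to\infty$. Thus the proviso in state $1$ eventually holds at every visit to $\alpha$.

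Let $N=2^{k_j}$ for the final value of $k_j$. Choose elements $g_{j,i}\in G$ that map to the $a_{j,i}$, and write their $N$-th powers as products of commutators. Since $A=T+NA$, there is a finite initial segment $J$ of the surviving blocks such that $j\in J$, the entries of these commutators map into $T_J+NA$, and the frame found in state $0$ maps into $T_J$. Extend that frame by lifts of the $a_{l,i}$ for $l\in J-J_\alpha$. By Lemma~\ref{l:frame}(b), the images of the extended frame generate $T_J$. At all large stages $J$ is an initial segment of the live blocks and carries its final data. So the search in state $1$ succeeds, a contradiction.
\end{proof}

Let $j$, $N$, $J$, $(g_{l,i})$, $\lambda$, $v$, and $i_0$ be the data with which $\alpha$ enters state $2$. The surviving blocks smaller than $j$ are exactly those of $J_\alpha$.

\begin{lemma}\label{l:persist}
The blocks in $J$ survive. After $\alpha$ has entered state $2$, there is no change in $I_l$ for $l\in J$, and no change in $k_j$.
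\end{lemma}

\begin{proof}
The blocks of $J-J_\alpha$ are owned by $\alpha$, and no other node can take them without resetting $\alpha$. So they survive. None of them is again the main block of a node in state $1$, so none is cut later.

The block $j$ can be trimmed only on account of a node $\beta\prec\alpha$ in state $2$. If $\alpha$ begins with $\beta0$, then $h_\beta\geq k_j$ by the proviso in state $1$, so $j$ is never again exposed to $\beta$. Otherwise $\beta$ is to the left of $\alpha$, or $\alpha$ begins with $\beta1$. In these cases $\alpha$ is reset whenever $\beta$ enters state $2$ or $h_\beta$ increases. So $h_\beta$ still has the value that it had when $j$ was activated, and $j$ is not exposed to $\beta$ by \eqref{e:fresh} and Lemma~\ref{l:trim}.
\end{proof}

Thus, with $g_{j,i_0}$ omitted, the $g_{l,i}$ give a weak frame for $J$ in $A$, and those with $l\leq j$ give a frame.

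\subsection{A relation in $A$.}
The \emph{height} of an element of $A$ is the supremum of all $h$ such that it lies in $2^hA$.

\begin{lemma}\label{l:zero}
One of the candidates of $\alpha$ equals $0$ in $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:frame}(c), exactly one candidate $z$ lies in the kernel of $p_{J_\alpha\cup\{j\}}$. Since $N$ annihilates $T_{J_\alpha\cup\{j\}}$, each of the other candidates has height less than $k_j$.

We have $Nz=0$, so $z\in T$, and hence $z\in\bigoplus_{l>j}T_l$. Suppose that $z\neq0$. The projections $p_l$ show that the height $h$ of $z$ is the least height of a nonzero component $p_l(z)$ in $T_l$. A nonzero element of $T_l$ that is killed by $N$ has height at least $k_l-k_j$ and less than $k_l$. So there is a surviving block $l>j$ with
$$h<k_l\leq h+k_j.$$
In particular $h>k_j$, so $h$ is the largest height of a candidate. As $\alpha$ is visited infinitely often, $h_\alpha=h$ at all large stages. Then $l$ is exposed to $\alpha$ at the end of all large stages, contrary to Lemma~\ref{l:trim}.
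\end{proof}

\subsection{The quotient.}

\begin{proposition}\label{p:quotient}
There is a homomorphism $\pi:A\to T_j$ such that the composite $G\to A\to T_j$ induces a nonzero map on $H_2$.
\end{proposition}

\begin{proof}
The block $j$ has been cut, so $T_j\cong(\Z/N)^2$. Let $\pi$ be given by Lemma~\ref{l:frame}(d), and write $\pi$ for the composite as well. We apply Proposition~\ref{p:detect} with $g_i=g_{j,i}$, and with $K$ the frame found in state $0$. By the choice of $\pi$, the map $\theta$ is onto and $K\subseteq\ker\pi$.

The map $\pi$ kills $NA$ and every $g_{l,i}$ with $l\neq j$. So $\pi(u_{i,r})=\theta(\bar u_{i,r})$ and $\pi(w_{i,r})=\theta(\bar w_{i,r})$, which gives (i).

If $f\in K$, then $f^N$ is a power of the product of commutators found for $f$ in state $0$. The entries of those commutators are $n_j$-small, because $c<j\leq n_j$. So Lemma~\ref{l:small} gives (ii).

By Lemma~\ref{l:zero} and \eqref{e:cand}, there is a $\xi\in\Z^3$ with $\xi_{i_0}=1$ and $g_1^{\xi_1}g_2^{\xi_2}g_3^{\xi_3}\in\langle K\rangle[G,G]$. Apply $p_j$. The proof of Lemma~\ref{l:frame}(a) applies to each of $g_1,g_2,g_3$ and to the members of $K$, and it yields $\sum_i\xi_ia_{j,i}\in2T_j$. Now $T_j/2T_j=\F_2^3/\langle v\rangle$ and $\xi_{i_0}$ is odd, so $\xi\equiv v\pmod2$. Since $v$ is forbidden, this gives (iii).
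\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Let $G$ be a recursively presented group with an isomorphism $G^{\ab}\to A$, and choose words $\eta_i$ that map to the $y_i$. This opponent is assigned to infinitely many true nodes, and their final main blocks are distinct. By Proposition~\ref{p:quotient} there are infinitely many surviving blocks $j$ with homomorphisms $\pi_j:A\to T_j$ for which the composite
$$\varphi_j:H_2(G)\longrightarrow\Lambda^2A\longrightarrow\Lambda^2T_j$$
is nonzero.

Suppose that $H_2(G)\otimes\F_2$ is finite. Then there is a finite set $Z\subseteq H_2(G)$ that generates $H_2(G)/2H_2(G)$, and hence generates $H_2(G)/2^kH_2(G)$ for every $k$. The images of the elements of $Z$ in $\Lambda^2A$ are finite sums of terms $u\wedge w$. For large $j$ all of these $u$ and $w$ are $n_j$-small, so $\varphi_j(Z)=0$ by Lemma~\ref{l:small}. Since $\Lambda^2T_j$ is a finite $2$-group, $\varphi_j=0$ for all large $j$. This contradiction proves the theorem. \qed

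\section{Realization up to a free summand}

In this section we prove Theorem~\ref{t:stable}. We first realize the sequence by a complex, and then by a group.

\begin{lemma}\label{l:complex}
Each sequence in the conclusion of Theorem~\ref{t:stable} is the homology sequence of the union of a computable increasing sequence of finite connected simplicial complexes.
\end{lemma}

\begin{proof}
For $A_1$, take a wedge of circles indexed by the generators, and attach a triangulated $2$-cell for each relation. The result has $H_1\cong A_1$, and its $H_2$ is free abelian of countable rank. If the presentation is untangled, then $H_2=0$. Wedging on infinitely many $2$-spheres makes $H_2\cong\Z^\infty$ in any case.

Let $i\geq2$. The group $A_i$ is the direct limit of a computable sequence of finitely presented abelian groups $0=D_0\to D_1\to\cdots$. Let $Y_0$ be a point, and suppose that $Y_s$ is a finite complex whose reduced homology is $D_s$, concentrated in degree $i$. The plus construction of $Y_s$ is a simply connected Moore space. So there is a map from $Y_s$ to a finite Moore space $M(D_{s+1},i)$ that induces $D_s\to D_{s+1}$. By simplicial approximation and mapping cylinders, there is a finite simplicial complex $Y_{s+1}\supseteq Y_s$ whose reduced homology is $D_{s+1}$ in degree $i$, and for which the inclusion induces $D_s\to D_{s+1}$. Homology groups of finite complexes and the maps between them are computable, so an exhaustive search finds such a $Y_{s+1}$ together with an identification of its homology. The union of the $Y_s$ has reduced homology $A_i$ in degree $i$.

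All of this is uniform in $i$, and we take the wedge over all $i\geq1$.
\end{proof}

The next lemma is the theorem of Kan-Thurston \cite{KT}. We follow the induction of Maunder \cite{Ma}, in order to see that it is effective.

\begin{lemma}\label{l:kt}
If $X$ is the union of a computable increasing sequence of finite connected simplicial complexes, then some recursively presented group has the homology of $X$.
\end{lemma}

\begin{proof}
The free product of the groups given by all finite presentations embeds, by explicit words, in a two-generator recursively presented group. By Higman's theorem \cite{Hi} that group embeds in a finitely presented group, and hence in a finitely presented acyclic group $U$; see \cite{BDM} or \cite[Theorem 2]{PW}. So from any finite presentation we can compute an embedding in $U$.

We define a space $E(\sigma)$ for each simplex $\sigma$ of $X$, and for a subcomplex $L$ we let $E(L)$ be the union of the $E(\sigma)$ with $\sigma\subseteq L$. If $\dim\sigma\leq1$, then $E(\sigma)=\sigma$. Otherwise $E(\sigma)$ is the mapping cylinder of a map $E(\partial\sigma)\to K(U,1)$ that induces the computed embedding of $\pi_1E(\partial\sigma)$. By van Kampen's theorem and induction, we can compute finite presentations of the groups $\pi_1E(L)$ for finite connected $L$, along with the maps induced by inclusions. So the definition makes sense, and $\pi_1E(X)$ is recursively presented.

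We claim that if $L\subseteq K$ are finite subcomplexes, then the components of $E(K)$ are aspherical and $E(L)\to E(K)$ is $\pi_1$-injective on each component. This is clear if $K$ is a graph. Otherwise let $\sigma$ be a simplex of $K$ of largest dimension. By induction on the number of simplices, $\pi_1E(\partial\sigma)$ injects into $\pi_1E(K-\sigma)$. So attaching $E(\sigma)$ forms an amalgam with $U$ along injective maps, and this preserves asphericity. The injectivity for $L$ follows from the injectivity for $L-\sigma$ and the normal form theorem for amalgams. This proves the claim, and so $E(X)$ is aspherical.

Each $E(\sigma)$ is acyclic. By the Mayer-Vietoris sequence, a map $E(X)\to X$ that carries each $E(\sigma)$ into $\sigma$ is an isomorphism on homology.
\end{proof}

Theorem~\ref{t:stable} follows from Lemmas~\ref{l:complex} and~\ref{l:kt}.

\end{document}
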